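\documentclass[12pt]{iopart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}[1]{\medskip\noindent\emph{#1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Time evolution of marginally trapped surfaces without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A marginally outer trapped surface evolves smoothly if its stability
  operator is invertible, but the unstable surfaces inside black holes
  need not have this property. We study the general case by varying
  the time slicing of a fixed spacetime. We prove that in a generic
  slicing every such surface either evolves smoothly or is the site of
  a pair creation or annihilation with square-root behavior. This
  holds in all analytic spacetimes, and in smooth ones for surfaces
  whose expansion does not vanish to infinite order along the outgoing
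  light rays. Any surface with non-zero flux lies on a smooth
  marginally outer trapped tube. If the flux is positive on a dense
  set, a smooth evolution can be obtained by the choice of lapse alone
  exactly when the principal eigenvalue is non-zero. The annihilation
  of two unstable surfaces can then be postponed by a change of lapse,
  while an annihilation at a marginally stable surface cannot.
  Finally, we construct marginally trapped spheres which lie on no
  smooth tube, in spacetimes obeying the dominant energy condition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Quasi-local horizons are built by following a marginally outer trapped
surface (MOTS) from one time slice to the next. Their balance laws,
and their use in numerical relativity, presuppose that this produces a
smooth three-surface. For strictly stable MOTSs this is a theorem of
Andersson, Mars and Simon \cite{ams1,ams2}. Inner horizons, however,
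are unstable. In his review \cite{krishnan}, Krishnan pointed out that
they too appear to move smoothly in simulations, and he suggested that
the existence theorem should hold more widely. How much of it survives
when stability is dropped?

Some partial answers are known. The proof in \cite{ams1,ams2} needs
only the invertibility of the stability operator. Andersson, Mars,
Metzger and Simon showed that a marginally stable MOTS with
non-negative, non-zero flux lies on a tube tangent to the slice
\cite{amms}. When the flux vanishes nowhere, Senovilla observed that
changing the direction of variation gives many tubes through one MOTS
\cite{senovilla}. On the other hand, invertibility does fail for
unstable MOTSs. It fails when the surface breaks a continuous symmetry
of the data \cite{bcm}, and in merger simulations, where unstable MOTSs
are created and annihilated in pairs \cite{phb,pbh}. Booth, Cox and
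Okpala have applied bifurcation theory to such events, and found
saddle-node, transcritical and pitchfork bifurcations in families of
exact solutions \cite{bco}. Xie and Prasad derived a square-root law
for the birth of a common horizon, assuming that two coefficients are
non-zero \cite{xp}. These results do not say which behavior is typical
in a given spacetime, nor whether a general degenerate MOTS lies on a
smooth tube.

We shall address both questions, allowing a kernel of any dimension
and assuming no symmetry. The mechanism is that, wherever there is
flux through a MOTS, moving the slice acts as a freely adjustable
source in the MOTS equation. By unique continuation, a source
supported in one small disc already controls the whole cokernel of the
stability operator.

The equations are set up in Sec.~\ref{sec:setup}. Our main result is
proved in Sec.~\ref{sec:generic}: in a generic slicing of a fixed
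spacetime, the only degenerate MOTSs of finite order are quadratic
folds. Sec.~\ref{sec:existence} constructs smooth tubes through a
given MOTS and determines which annihilations depend on the lapse.
Sec.~\ref{sec:examples} shows by examples that existence can fail
without our hypotheses.

\subsection*{Slicings, surfaces and tubes}

Let $(M,g_{ab})$ be a smooth, time oriented, four-dimensional
spacetime. No field equations or energy conditions are assumed unless
stated. By the null energy condition we mean $R_{ab}k^ak^b\geq0$ for
null $k^a$. A \emph{slicing} is a smooth function $t$ with timelike
gradient which increases to the future. Its slices $\Sigma_c=\{t=c\}$
have future unit normal $T^a$ and lapse $N=(T^a\nabla_at)^{-1}$.

A \emph{surface} $S$ is a smooth spacelike immersion of a closed
connected two-manifold, with a chosen future null normal $\ell^a$
called outgoing. It is a MOTS if $\Theta_{(\ell)}=0$. A point of $S$ is
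\emph{simple} if no other point of $S$ has the same image in $M$. The
simple points form an open set, and we call $S$ simple if they are
dense. This covers embedded surfaces, and also surfaces which
intersect themselves along curves, as in \cite{selfint}.

A \emph{tube} is a smooth immersion of $S\times I$, with $I$ an
interval, whose leaves $S\times\{\kappa\}$ are MOTSs for a continuous
choice of $\ell^a$. A MOTS in $\Sigma_{c_0}$ \emph{evolves smoothly} if
it is the central leaf of a tube $S\times(c_0-\epsilon,c_0+\epsilon)$
whose leaf with parameter $c$ lies in $\Sigma_c$. Embeddedness and the
condition $\Theta_{(n)}<0$ on the ingoing expansion pass to nearby
leaves. Our results therefore apply to the marginally trapped surfaces
and tubes of \cite{krishnan}.

Let $\vartheta(x,v)$ be the expansion of the null geodesics leaving a
MOTS $S$ along $\ell^a$, at affine parameter $v$ on the geodesic
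through $x$. The Raychaudhuri equation gives
\begin{equation}
  W:=-\partial_v\vartheta|_{v=0}=\sigma_{ab}\sigma^{ab}+R_{ab}\ell^a\ell^b\,,
\end{equation}
and we call $W$ the \emph{flux}. The \emph{order} of $S$ is the least
$m\geq1$ for which
\begin{equation}
  W_m:=-\partial_v^m\vartheta|_{v=0}
\end{equation}
is not identically zero, and is infinite if there is no such $m$.
Rescaling $\ell^a$ multiplies $W_m$ by a positive function. A
dynamical situation normally has order one. In vacuum, for example,
this means only that the shear is non-zero somewhere. Cross-sections
of an isolated horizon have infinite order.

\section{The equation for nearby MOTSs}
\label{sec:setup}

Fix a slicing $t_0$ and a MOTS $S\subset\Sigma_0$. Write
$\ell^a=T^a+r^a$, with $r^a$ the unit normal of $S$ in $\Sigma_0$. The
first variation of the expansion is \cite[Lemma 3.2]{ams2}
\begin{equation}
  \label{eq:variation}
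  \delta_{fr+u\ell}\Theta_{(\ell)}=Lf-Wu\,,
\end{equation}
where the stability operator $L$ equals $-\Delta$ plus terms of lower
order with smooth coefficients. We call $S$ \emph{non-degenerate} if
$L$ is invertible. The following standard facts will be used.
\begin{enumerate}
\item[(F1)] $L:C^{2,\alpha}(S)\to C^{0,\alpha}(S)$ is Fredholm of index
  zero. Its range is the $L^2$-orthogonal complement of
  $\ker L^\dagger$.
\item[(F2)] $L$ and $L^\dagger$ have a common real principal eigenvalue
  $\lambda$, with positive eigenfunctions which are unique up to scale
  \cite[Lemma 4.1]{ams2}. The MOTS is strictly stable, marginally
  stable or unstable according as $\lambda>0$, $\lambda=0$ or
  $\lambda<0$.
\item[(F3)] A non-zero element of $\ker L$ or $\ker L^\dagger$ cannot
  vanish on an open set \cite{aronszajn}. It is therefore non-zero on
  an open dense set. The same holds if a smooth potential is added to
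  $L$.
\end{enumerate}

\subsection*{Graphs over a MOTS}

As in \cite{amms}, we use coordinates adapted to the outgoing null
hypersurface. Let $\Phi(x,0,\tau)$ be the point where the outgoing null
geodesic through $x$ meets $\Sigma_\tau$. Let $\Phi(x,\rho,\tau)$ be
obtained by moving a distance $\rho$ along the outward normal geodesic
in $\Sigma_\tau$. For small $\delta$ this defines a local diffeomorphism
$\Phi:S\times(-\delta,\delta)^2\to M$ with $t_0\circ\Phi=\tau$. On $S$ we
have $\partial_\rho=r$ and $\partial_\tau=N\ell$. Functions on $M$ will
be regarded as functions of $(x,\rho,\tau)$.

Let $\Theta(f,s)$ be the expansion of the graph $\rho=f(x)$,
$\tau=s(x)$, with the null normal scaled so that $\ell^aT_a=-1$. This is
a smooth map from a neighborhood of zero in
$C^{2,\alpha}\times C^{2,\alpha}$ to $C^{0,\alpha}$, and
\begin{equation}
  \label{eq:lin}
  D\Theta(0,0)[f,s]=Lf-NWs\,.
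\end{equation}
The graphs with $f=0$ are cross-sections of one null hypersurface,
whose expansion at a point does not depend on the cross-section. If
$S$ has finite order $m$, it follows that
\begin{equation}
  \label{eq:null}
  \Theta(0,s)(x)=-s(x)^m\,w(x,s(x))\,,\qquad
  w_0:=w(\cdot,0)=\frac{N^mW_m}{m!}\,,
\end{equation}
with $w$ smooth. Within a spacelike slice, $\Theta=0$ is a quasilinear
elliptic equation for $f$. By Schauder theory \cite{gt}, a smooth curve
of $C^{2,\alpha}$ solutions in a smooth family of slices is jointly
smooth in $x$ and the parameter. We use this without further comment.

We also need to realize local perturbations by functions on $M$. Let
$h\in C^\infty(S)$ be supported in the set of simple points, and let $k$
be a smooth function of $(\rho,\tau)$. Then some $b\in C^\infty_c(M)$
satisfies $b\circ\Phi=hk$ near $S\times\{0\}$. Indeed, for small
$\delta$, no point lying over a small neighborhood of the support of $h$
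shares its image under $\Phi$ with another point. Otherwise the limit
$\delta\to0$ would contradict simplicity or the local injectivity of
$\Phi$. We may thus cut off $hk$ in $(\rho,\tau)$ and push it forward.
We write simply $b=hk$.

\subsection*{Reduction to finite dimensions}

Let $t$ be a slicing close to $t_0$ in the $C^{10}$ norm on a compact
neighborhood of $S$. This norm is chosen so that the maps below are at
least $C^4$ in all their arguments. For small $c$ and $f$, the equation
$t(x,f,s)=c$ determines $s$, and we put $F(t;c,f)=\Theta(f,s)$. The
zeros of $F$ are the MOTSs close to $S$ in the slices of $t$.

We now make the usual Lyapunov--Schmidt reduction. Let
$\phi_1,\ldots,\phi_d$ and $\xi_1,\ldots,\xi_d$ be bases of $\ker L$ and
$\ker L^\dagger$. Write $f=z\cdot\phi+f^\perp$, with $z\in\mathbb{R}^d$
and $f^\perp$ orthogonal to $\ker L$. By the implicit function theorem,
the projection of $F=0$ onto the range of $L$ determines $f^\perp$, and
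hence $f=f(t;c,z)$. It satisfies $f(t_0;0,z)=z\cdot\phi+O(|z|^2)$. The
remaining equations are
\begin{equation}
  \label{eq:B}
  B_i(t;c,z):=\oint_S\xi_i\,F(t;c,f(t;c,z))=0\,,\qquad i=1,\ldots,d\,.
\end{equation}
If $d=0$ there is nothing left to solve, and $S$ evolves smoothly. This
is the theorem of \cite{ams1,ams2}.

Consider any zero of $B$ near the origin. It represents a MOTS in a
slice of $t$, with its own $L'$, $W'$ and $N'$. By
(\ref{eq:variation}), there are positive functions $\gamma_1,\gamma_2$
and a function $\psi$ such that $D_fF[u]=\gamma_1L'(\gamma_2u)$ and
$\partial_cF=\gamma_1(L'\psi-N'W')$. Eliminating $f^\perp$ gives
\begin{equation}
  \label{eq:dictionary}
  \fl\quad
  \dim\ker L'=\dim\ker\partial_zB\,,\qquad
  N'W'\in\mathrm{range}\,L'\ \Longleftrightarrow\
  \partial_cB\in\mathrm{range}\,\partial_zB\,.
\end{equation}

Suppose that $d=1$ and $NW\notin\mathrm{range}\,L$. Then
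$\partial_zB=0$ and $\partial_cB\neq0$ at the origin. The MOTSs near $S$
in the slices of $t_0$ thus form a single smooth curve
$S_z\subset\Sigma_{c(z)}$, with
\begin{equation}
  \label{eq:fold}
  f=z\phi+O(z^2)\,,\qquad c'(0)=0\,,\qquad
  c''(0)=-\partial_z^2B/\partial_cB\,.
\end{equation}
We call $S$ a \emph{fold} if in addition $c''(0)\neq0$. Since
$c'(0)=0$, this condition does not depend on the parametrization of
the curve. On one side of $\Sigma_0$ there are then exactly two nearby
MOTSs in each slice, with separation of order $|c|^{1/2}$, and on the
other side there are none. The pair is created if $c''(0)>0$ and
annihilated if $c''(0)<0$.

Finally, let us vary the slicing, $t=t_0+\epsilon b$. The first
variation of $s$ is $-b(\cdot,f,c)$, and the variation of $f^\perp$ is
determined linearly by it. Hence
\begin{equation}
  \label{eq:deltaB}
  \fl\quad
  \delta_bB(c,z)=\Lambda_{c,z}\big[\,b(\cdot,f(t_0;c,z),c)\,\big]\,,
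  \qquad \Lambda_{0,0}[u]_i=\oint_S\xi_iNWu\,.
\end{equation}
Here $\Lambda_{c,z}:C^{2,\alpha}\to\mathbb{R}^d$ is a bounded linear map
which depends smoothly on $(c,z)$. Its value at the origin follows from
(\ref{eq:lin}) and $L^\dagger\xi_i=0$.

\section{Generic slicings}
\label{sec:generic}

The slicings of $M$ form an open subset of $C^\infty(M)$ in the strong
Whitney topology, and hence a Baire space \cite{hirsch}. A property
holds for a \emph{generic} slicing if it fails only on a countable
union of nowhere dense sets. Every slicing can then be approximated by
slicings with that property.

\begin{theorem}
  \label{thm:generic}
  In any spacetime, a generic slicing has the following property.
  Every simple MOTS of finite order, in every slice, has order one and
  is either non-degenerate or a fold. There are at most countably many
  folds.

  If the metric is real analytic, then in a generic slicing every
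  simple MOTS in every slice either evolves smoothly or is a fold.
\end{theorem}

The use of unique continuation to obtain transversality follows
Uhlenbeck \cite{uhlenbeck} and White \cite{white}. Results of White's
type for MOTSs appear in \cite{espinar,ecs}, where the initial data on
one slice are varied. Here the spacetime is not changed, so any field
equations remain satisfied, and all the slices are treated at once.

\subsection*{A criterion for avoiding a class of MOTSs}

By a \emph{pair} $(t,S)$ we mean a slicing together with a MOTS in one
of its slices. After shifting $t_0$ by a constant, the pairs near
$(t_0,S)$ are described by the variables $(t;c,z)$ of
Sec.~\ref{sec:setup}. For fixed $t$ there are only $d+1$ unknowns, so
$d+2$ independent conditions should generically have no solution.

\begin{lemma}
  \label{lem:avoid}
  Let $\mathcal{B}$ be a set of pairs. Suppose that for each
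  $(t_0,S)\in\mathcal{B}$ there is a $C^1$ map $H(t;c,z)$, with values
  in a Euclidean space, such that
  \begin{enumerate}
  \item[(i)] $H$ vanishes at all members of $\mathcal{B}$ near
    $(t_0,S)$;
  \item[(ii)] the linear map $b\mapsto\delta_bH(t_0;0,0)$ on
    $C_c^\infty(M)$ has rank at least $d+2$, where $d=\dim\ker L$.
  \end{enumerate}
  Then a generic slicing occurs in no member of $\mathcal{B}$.
\end{lemma}

\pf{Proof}
Discarding components, we may assume that $H$ has $d+2$ components and
that the matrix $(\delta_{b_j}H_k)$ is invertible at $(t_0;0,0)$ for
some $b_1,\ldots,b_{d+2}$. It stays invertible for $t$ in a $C^{10}$
neighborhood $\mathcal{U}$ of $t_0$ and $(c,z)$ in a small closed ball
$Q\subset\mathbb{R}^{d+1}$. Let $\mathcal{E}$ be the set of
$t\in\mathcal{U}$ for which $H(t;\cdot)$ has a zero in $Q$. It is closed
in $\mathcal{U}$ because $Q$ is compact.

Fix $t\in\mathcal{U}$. The solutions $(a,c,z)$ of $H(t+a\cdot b;c,z)=0$,
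with $a\in\mathbb{R}^{d+2}$ small and $(c,z)\in Q$, lie on a $C^1$
manifold of dimension $d+1$. Its projection to the $a$-space has
measure zero, so $t+a\cdot b\notin\mathcal{E}$ for some arbitrarily
small $a$. As the $b_j$ have compact support, $\mathcal{E}$ is nowhere
dense in the Whitney topology.

By (i), $\mathcal{E}$ contains the slicing of every member of
$\mathcal{B}$ in a neighborhood of $(t_0,S)$. This neighborhood can be
taken open for the weaker topology in which slicings and immersions
converge in $C^\infty$ on compact sets. That topology is second
countable, there being only countably many types of closed surface.
Countably many such neighborhoods therefore cover $\mathcal{B}$.
\epf

\subsection*{Proof of Theorem \ref{thm:generic}}

We apply the lemma to countably many sets of pairs, in each of which
$S$ is required to be simple.

\pf{Surfaces of a fixed order $m$, with $2\leq m<\infty$}
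Choose distinct simple points $x_1,\ldots,x_{d+2}$ where $W_m\neq0$. Let
$H_k(t;c,z)$ be the value of $\partial_v^{m-1}\vartheta$ at $x_k$ and
$v=0$, computed for the graph $(f,s)$ belonging to $(t;c,z)$. By the
geodesic and Jacobi equations, this is a smooth function of the two-jet
of $(f,s)$ at $x_k$. It vanishes for all MOTSs of order $m$.

Take $b=h$, with $h$ supported in the simple points. Since $W=0$,
equation (\ref{eq:lin}) gives $\delta f=0$, while $\delta s=-h$. To
first order, $S$ is displaced within its own outgoing null hypersurface
by the affine distance $-Nh$. The accompanying rescaling of $\ell^a$
contributes nothing, because $\partial_v^{m-1}\vartheta=0$ on $S$. Thus
\begin{equation}
  \delta_bH_k=(NW_mh)(x_k)\,.
\end{equation}
The values $h(x_k)$ are arbitrary, so the rank is $d+2$.

\medskip
In the remaining cases $S$ has order one. Let $D$ be a disc of simple
points on which $W\neq0$, and let $h$ range over $C_c^\infty(D)$. From
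(\ref{eq:deltaB}) we obtain
\begin{eqnarray}
  b=h: &\qquad& \delta_bB_i(0,0)=\oint\xi_iNWh\,,\label{eq:v0}\\
  b=h\rho: && \delta_bB_i(0,z)=\oint\xi_iNWh\,(z\cdot\phi)+O(|z|^2)\,,
  \label{eq:v1}\\
  b=h\rho^2: && \delta_bB_i(0,z)=\oint\xi_iNWh\,(z\cdot\phi)^2+O(|z|^3)\,,
  \label{eq:v2}\\
  b=h\tau: && \delta_bB_i(c,z)=c\oint\xi_iNWh+O(c^2+|c||z|)\,.
  \label{eq:v3}
\end{eqnarray}
By (F3), a product of non-zero elements of $\ker L$ and $\ker L^\dagger$
never vanishes identically on $D$.

\pf{Surfaces with a kernel of fixed dimension $d\geq2$}
By (\ref{eq:dictionary}), $H=(B,\partial_zB)$ vanishes on nearby pairs
of this kind. The variations (\ref{eq:v0}) of $B$ span $\mathbb{R}^d$,
since otherwise a non-zero element of $\ker L^\dagger$ would vanish on
$D$. The variations (\ref{eq:v1}) leave $B(0,0)$ fixed. They change the
row $\partial_zB_1$ by an arbitrary vector in $\mathbb{R}^d$, since the
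functions $\xi_1\phi_j$ are linearly independent on $D$. The rank is
at least $2d\geq d+2$.

\pf{Surfaces with $d=1$ and $NW\in\mathrm{range}\,L$}
By (\ref{eq:dictionary}) we can take $H=(B,\partial_zB,\partial_cB)$.
Use (\ref{eq:v0}), (\ref{eq:v1}) and (\ref{eq:v3}), choosing $h$ in
each so that the integral is non-zero. The three variations of $H$ form
a triangular matrix with non-zero diagonal, so the rank is three.

\pf{Surfaces with $d=1$, $NW\notin\mathrm{range}\,L$ and $c''(0)=0$}
At a nearby pair of this kind we have $\partial_zB=0\neq\partial_cB$.
Its curve of MOTSs is thus also parametrized regularly by $z$, and the
last formula in (\ref{eq:fold}) applies there. Hence we can take
$H=(B,\partial_zB,\partial_z^2B)$. The variations (\ref{eq:v0}),
(\ref{eq:v1}) and (\ref{eq:v2}) again give a triangular matrix of rank
three.

\medskip
A generic slicing avoids all these sets, and the simple MOTSs of finite
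order which remain have order one and are non-degenerate or folds. Near
a fold, $\partial_zB=-c'(z)\,\partial_cB\neq0$ for small $z\neq0$, so all
other nearby MOTSs are non-degenerate. Folds are therefore isolated,
and by second countability there are at most countably many.

Finally, let the metric be analytic and let $S$ have infinite order.
For each $x$, the null second fundamental form along the geodesic
through $x$ solves an ordinary differential equation with analytic
coefficients. Thus $\vartheta(x,v)$ is analytic in $v$, even if $S$ is
only smooth, and so it vanishes identically. Then $\Theta(0,c)=0$ for
all small constants $c$, and $S$ evolves smoothly.
\epf

For simple MOTSs of finite order, transcritical and pitchfork
bifurcations are thus absent from a generic time evolution, even in a
spacetime with symmetries. If such a MOTS appears with no nearby
predecessor, as a common apparent horizon does, it cannot be
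non-degenerate and must be a fold. The two conditions assumed in
\cite{xp} are, in our notation, $\partial_cB\neq0$ and
$\partial_z^2B\neq0$, so they hold for a generic slicing. Folds cannot
be dropped from the theorem, since by the implicit function theorem
they persist under small changes of $t$.

\section{Smooth evolution of a given MOTS}
\label{sec:existence}

A perturbation of the slicing will in general move or destroy a given
MOTS. We now keep the surface fixed and look for a slicing in which it
evolves. We may either tilt the slice through it or, as is natural in
an initial value problem, keep that slice and change only the lapse.

\begin{theorem}
  \label{thm:exist}
  Let $S$ be a simple MOTS of finite order $m$ in the slice $\Sigma_0$
  of a slicing $t_0$.
  \begin{enumerate}
  \item[(a)] If $m=1$, there are slicings $t$ arbitrarily close to
    $t_0$ such that $S$ is a non-degenerate MOTS in $\{t=0\}$. They can
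    be chosen equal to $t_0$ outside an arbitrarily small neighborhood
    of one point of $S$. In particular $S$ is a leaf of a smooth tube.
  \item[(b)] Suppose that
    \begin{equation}
      \label{eq:sign}
      \xi W_m\ \textrm{takes both signs for every non-zero}\
      \xi\in\ker L^\dagger\,.
    \end{equation}
    Then $S$ evolves smoothly in some slicing of a neighborhood of
    $\Sigma_0$ which has $\Sigma_0$ as a slice. For $m=1$, condition
    (\ref{eq:sign}) is also necessary.
  \item[(c)] If $W_m>0$ on a dense subset of $S$, then (\ref{eq:sign})
    holds if and only if $\lambda\neq0$.
  \end{enumerate}
\end{theorem}

The obstruction for $m=1$ and $\lambda=0$ is the one found in
\cite{ams2,amms}. Parts (b) and (c) say that, when the flux is positive
on a dense set, no other eigenvalue gives an obstruction.

\pf{Proof of (a)}
Let $h$ be supported in a small closed disc of simple points on which
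$W\neq0$, and put $t=t_0-h\rho$. The graphs in $\{t=0\}$ have $s=hf$. By
(\ref{eq:lin}), the stability operator in this slice is, up to positive
factors,
\begin{equation}
  L_h=L-NWh\,.
\end{equation}
Among all $h$ in a given open neighborhood of zero, choose one which
minimizes $d=\dim\ker L_h$. Suppose that $d>0$, and let $\phi_j$ and
$\xi_i$ now refer to $L_h$. By (F3) there is an $h_1$, supported in the
same disc, with $\oint\xi_1NWh_1\phi_1\neq0$. Eliminating $f^\perp$
identifies the kernel of $L_{h+\epsilon h_1}$ with that of a $d\times d$
matrix with entries
\begin{equation}
  -\epsilon\oint\xi_iNWh_1\phi_j+O(\epsilon^2)\,.
\end{equation}
This matrix is non-zero for small $\epsilon\neq0$, which contradicts the
minimality of $d$. Hence $L_h$ is invertible.
\epf

For (b) we describe slicings as follows. Let $\mathcal{V}$ be a
finite-dimensional space of smooth functions on $M$ which are constant
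outside a compact set. Let $\beta(\kappa)$ be a smooth curve near zero
in $\mathcal{V}$, with $\partial_\kappa\beta>0$ everywhere on $M$. The
equation
\begin{equation}
  \label{eq:slices}
  t_0=\beta(\kappa)
\end{equation}
determines $\kappa$ as a smooth function on the region swept out by
these hypersurfaces. Its gradient
$(\nabla t_0-\nabla\beta)/\partial_\kappa\beta$ is timelike, so $\kappa$
is a slicing of that region.

\pf{Proof of (b)}
We first choose the lapse. For a function $p$ on $M$, let
$J(p)\in\mathbb{R}^d$ have components $\oint\xi_iw_0p$, with $w_0$ as in
(\ref{eq:null}). By (F3), applied on a disc of simple points where
$w_0\neq0$, there are $p_1,\ldots,p_d\in C_c^\infty(M)$ with
$J(p_j)_i=\delta_{ij}$. Consider the set of all $J(p)$, where $p$ is
smooth, positive, and equal to $1$ outside a compact set. It is convex,
and it is open because small multiples of the $p_j$ may be added to
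$p$.

If this set did not contain zero, a separating hyperplane would give a
non-zero $\xi\in\ker L^\dagger$ with $\oint\xi w_0p\geq0$ for all such
$p$. On $S$, these $p$ approximate uniformly every non-negative smooth
function supported in the simple points. Thus $\xi w_0\geq0$ on a dense
set, and hence everywhere, contrary to (\ref{eq:sign}). We can
therefore fix $p$ with $J(p)=0$. By (F1) there is a $u_0$, orthogonal to
$\ker L$, with
\begin{equation}
  \label{eq:u0}
  Lu_0=w_0p\,.
\end{equation}

It remains to solve the nonlinear equation, which we do by letting the
lapse depend on time. For small $a\in\mathbb{R}^d$ put
$b_a=(p+\sum_ja_jp_j)^{1/m}$, and let $\bar{b}_a$ be its Taylor
polynomial of first order in $a$ at $a=0$. We look for a MOTS in the
hypersurface $t_0=\kappa\bar{b}_a$ of the form
\begin{equation}
  f=\kappa^mu\,,\qquad s=\kappa y\,,
\end{equation}
with $u$ orthogonal to $\ker L$. The graph lies in that hypersurface if
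$y=\bar{b}_a(x,\kappa^mu,\kappa y)$. This determines $y\in C^{2,\alpha}$
smoothly in terms of $(\kappa,a,u)$ near $(0,0,u_0)$, with
$y=\bar{b}_a|_S$ at $\kappa=0$. By (\ref{eq:null}),
\begin{equation}
  \label{eq:Psi}
  \fl\quad
  \Psi(\kappa,a,u):=\kappa^{-m}\Theta(\kappa^mu,\kappa y)
  =\int_0^1D_f\Theta(\mu\kappa^mu,\kappa y)[u]\,d\mu
  -y^mw(\cdot,\kappa y)\,.
\end{equation}
The right hand side is smooth across $\kappa=0$, where it equals
$Lu-w_0\bar{b}_a^{\,m}$. Thus $\Psi(0,0,u_0)=0$, and the derivative in
$(a,u)$ at this point is
\begin{equation}
  (\dot{a},\dot{u})\mapsto L\dot{u}-w_0\sum_j\dot{a}_jp_j\,.
\end{equation}
By (F1) and $J(p_j)_i=\delta_{ij}$, this is an isomorphism from
$\mathbb{R}^d\times(\ker L)^\perp$ onto $C^{0,\alpha}$. The implicit
function theorem gives a smooth solution $(a(\kappa),u(\kappa))$ with
$a(0)=0$. The curve $\beta(\kappa)=\kappa\bar{b}_{a(\kappa)}$ lies in a
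finite-dimensional space and has $\partial_\kappa\beta=p^{1/m}>0$ at
$\kappa=0$. By (\ref{eq:slices}) it defines a slicing, with lapse
$Np^{1/m}$ on $\Sigma_0$, in which $S$ evolves smoothly.

Conversely, let $m=1$ and let $S$ evolve smoothly in a slicing with
lapse $N'$ on $\Sigma_0$. Its normal velocity has the form
$N'\ell+\psi r$, so $L\psi=N'W$ by (\ref{eq:variation}). Hence
$\oint N'\xi W=0$ for all $\xi\in\ker L^\dagger$. For $\xi\neq0$ the
function $\xi W$ is not identically zero by (F3), so it takes both
signs.
\epf

\pf{Proof of (c)}
If (\ref{eq:sign}) fails, there is a non-zero $\xi\in\ker L^\dagger$
with $\xi W_m\geq0$, and then $\xi\geq0$ by density. For the principal
eigenfunction $\phi_0>0$ of $L$ we get
$0=\oint\xi L\phi_0=\lambda\oint\xi\phi_0$, so $\lambda=0$. If
$\lambda=0$, the principal eigenfunction of $L^\dagger$ violates
(\ref{eq:sign}).
\epf

In the analytic case this gives an unconditional statement about
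unstable surfaces.

\begin{corollary}
  \label{cor:analytic}
  Let the metric be real analytic and obey the null energy condition,
  and let $S\subset\Sigma_0$ be a simple analytic MOTS. If $S$ is
  unstable, it evolves smoothly in some slicing which has $\Sigma_0$ as
  a slice. In general, $S$ is a leaf of a smooth tube except possibly
  when both $W\equiv0$ and $\lambda=0$.
\end{corollary}

\pf{Proof}
Infinite order was treated at the end of the proof of
Theorem~\ref{thm:generic}. For finite order, the Raychaudhuri equation
gives $\vartheta\leq0$ for $v>0$, so $W_m\geq0$. Up to a positive
factor $W_m$ is analytic, so it is positive on a dense set. If
$\lambda\neq0$ we apply parts (b) and (c) of Theorem~\ref{thm:exist},
and if $W\not\equiv0$ we apply part (a).
\epf

A MOTS in an analytic slice of an analytic spacetime is automatically
analytic \cite{morrey}. The corollary thus covers all simple unstable
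MOTSs in analytic slices of the Kerr--Newman spacetimes, including
those which are degenerate because they break a symmetry.

\subsection*{Which annihilations depend on the lapse?}

Suppose that we are following a MOTS and it approaches a degenerate
one, for example a fold where it would be annihilated. Can we get past
that slice by changing the lapse shortly beforehand?

\begin{theorem}
  \label{thm:annih}
  Let $S_c\subset\Sigma_c$, $c<0$, be a smooth evolution of MOTSs in a
  slicing $t_0$. Suppose that it converges smoothly as $c\to0$ to a
  simple MOTS $S\subset\Sigma_0$, and that $W>0$ on a dense subset of
  $S$.
  \begin{enumerate}
  \item[(a)] Let $S$ be unstable. For every small $\epsilon>0$ there is
    a slicing of a neighborhood of $\{t_0\leq0\}$, equal to $t_0$ on
    $\{t_0\leq-\epsilon\}$, in which the evolution $S_c$,
    $c\leq-\epsilon$, continues smoothly up to a slice contained in
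    $\{t_0>0\}$.
  \item[(b)] Let $S$ be a marginally stable fold, and let the null
    energy condition hold. Then no MOTS which is sufficiently
    $C^3$-close to $S$ is contained in $\{t_0>0\}$, whatever slice it
    may lie in.
  \end{enumerate}
\end{theorem}

\pf{Proof of (a)}
Take $p$, $p_j$ and $u_0$ from the proof of
Theorem~\ref{thm:exist}(b), with $m=1$ and $w_0=NW$. Let $\mathcal{V}$
be spanned by $1,p,p_1,\ldots,p_d$. Let $P$ be the set of small
$(\beta,f)\in\mathcal{V}\times C^{2,\alpha}$ for which the graph
$\rho=f$ in the hypersurface $t_0=\beta$ is a MOTS. The linearization of
this condition at the origin is $(\beta,f)\mapsto Lf-NW\beta$, which is
onto and has a finite-dimensional kernel. So $P$ is a smooth
finite-dimensional manifold near the origin.

Call a tangent vector of $P$ \emph{admissible} if its component in
$\mathcal{V}$ is everywhere positive. Admissible vectors form an open
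subset of $TP$, which is convex in each tangent space. By
(\ref{eq:slices}), a curve in $P$ with admissible velocity defines a
slicing together with a smooth evolution in it.

By (\ref{eq:u0}), $Z=(p,u_0)$ is an admissible vector at the origin.
Extend it as a constant vector field in a chart of $P$, and shrink the
chart so that $Z$ is admissible everywhere. The flow of $Z$ for some
fixed short time takes the origin to a point with $\beta>0$. The same
is then true for all starting points close to the origin.

The given evolution is a curve $\gamma(c)$ in $P$ whose component in
$\mathcal{V}$ is the constant $c$. It has admissible velocity and tends
to the origin. Follow it up to some $c_1\in(-\epsilon,0)$ close to zero,
and then follow $Z$ for the fixed time. To smooth the corner, use in
the chart the velocity $(1-\zeta)\gamma'+\zeta Z$, where $\zeta$ rises
smoothly from $0$ to $1$ on a short interval starting at $c_1$. By
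convexity and openness this velocity is admissible if the interval is
short enough, and the curve still ends at a point with $\beta>0$. The
slice $t_0=\beta$ then lies in $\{t_0>0\}$.
\epf

\pf{Proof of (b)}
This is a barrier argument of the kind used in \cite{amms}, which we
carry out in the domain of $\Phi$. In (\ref{eq:fold}) we may take
$\phi>0$. Since there are nearby MOTSs for $c<0$, we have $c(z)\leq0$.
Move each $S_z$ forward along its outgoing null geodesics to a surface
$S_z'\subset\Sigma_0$. By the Raychaudhuri equation,
$\Theta_{(\ell)}\leq0$ on $S_z'$. As $c(z)=O(z^2)$, the family $S_z'$
has normal velocity $\phi r$ at $z=0$, and so it foliates a neighborhood
of $S$ in $\Sigma_0$.

Suppose that a MOTS close to $S$ lies in $\{t_0>0\}$. Its flux is
positive somewhere. Moving it backward along its outgoing null
geodesics therefore gives a graph $\tilde{S}\subset\Sigma_0$, close to
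$S$ in $C^2$, whose expansion is non-negative and somewhere positive.
Let $z_0$ be the least value of $z$ for which $S_z'$ meets $\tilde{S}$.
The difference of the graph functions of $\tilde{S}$ and $S_{z_0}'$ is
non-negative and has a zero. By the signs of the two expansions, it is
a supersolution of a linear elliptic equation. The strong maximum
principle \cite{gt} gives $\tilde{S}=S_{z_0}'$, which contradicts
$\Theta_{(\ell)}\leq0$ on $S_{z_0}'$.
\epf

The change of lapse in (a) need not be small, so there is no conflict
with the persistence of folds. Both kinds of annihilation are seen in
the merger simulations of \cite{phb,pbh}.

\section{Marginally trapped spheres which lie on no tube}
\label{sec:examples}

We now show that the exceptional case in Corollary~\ref{cor:analytic}
does occur, and that its assertion about unstable surfaces is false for
general smooth metrics.

\begin{theorem}
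  \label{thm:examples}
  There are spacetimes whose Einstein tensor obeys the dominant energy
  condition, and which contain an embedded sphere with
  $\Theta_{(\ell)}=0$ and $\Theta_{(n)}<0$ that is not a leaf, or even a
  boundary leaf, of any smooth tube. The sphere has order three, and
  one can arrange either that
  \begin{enumerate}
  \item[(a)] the metric and the sphere are analytic and spherically
    symmetric, with $\lambda=0$; or that
  \item[(b)] the metric is smooth and the sphere is unstable.
  \end{enumerate}
\end{theorem}

Let $q$ be a metric on $S^2$ with Gauss curvature $K>0$. Let $\nu\geq0$
be a simple eigenvalue of $-\Delta_q$, with eigenfunction $\phi$. Let
$\chi\not\equiv0$ be a smooth function with $\phi>0$ on its support. For
(a), take $q$ round, $\nu=0$ and $\phi=\chi=1$. For (b), take $\nu>0$
and a small perturbation of the round metric with simple spectrum,
which exists by \cite{uhlenbeck}. Choose a constant $A$ such that
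\begin{equation}
  \label{eq:I}
  \mathcal{I}:=\oint\phi\left(|\nabla\phi|^2+\nu\phi^2+A\phi^3\right)\neq0\,.
\end{equation}
On a small neighborhood of $S=\{U=V=0\}$ in $\mathbb{R}^2\times S^2$
define
\begin{eqnarray}
  g=\Omega^{-2}\hat{g}\,,\qquad \hat{g}=-2e^{-2\nu UV}dU\,dV+q\,,\\
  \Omega=1+U+U^2-\frac{\nu}{2}UV+\frac{A}{2}\phi\,U^2V
  +(\nu^2+1)U^2V^2+\chi^2V^4\,,
\end{eqnarray}
with $\ell=\partial_V$ and $n=\partial_U$ future directed. On $S$ we have
$\Theta_{(n)}=-2$. The expansion of $\partial_V$ along $U=0$ is
$-8\chi^2V^3/\Omega$, so $S$ is a MOTS of order three.

\subsection*{The energy condition}

We must show that $G(X,Y)\geq0$ for all future null vectors $X,Y$ near
$S$. Write $\hat{g}=g_2+q$. Then
$\hat{G}=-Kg_2+2\nu e^{2\nu UV}q$ and
\begin{equation}
  G=\hat{G}+2\Omega^{-1}\big(\hat\nabla\hat\nabla\Omega
  -\hat{g}\,\hat{\Box}\Omega\big)+3\Omega^{-2}|d\Omega|^2_{\hat{g}}\,\hat{g}\,.
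\end{equation}
On $S$ the only non-zero components are $G_{UV}=K+\nu$ and $G_{UU}=4$.
There $G(X,Y)>0$ unless both $X$ and $Y$ are parallel to $\partial_V$.
By compactness it suffices to consider
\begin{equation}
  \label{eq:nullvec}
  X=\partial_V+\bar{X}+\frac{1}{2}e^{2\nu UV}|\bar{X}|^2\partial_U\,,
\end{equation}
with $\bar{X}$ tangent to $S^2$ and $|\bar{X}|\leq1$, and $Y$ of the
same form. Put $\eta=(U^2+\chi^2V^2)^{1/2}$, and let $o(\cdot)$ refer to
$(U,V)\to0$, uniformly on $S^2$. With $I$ an index on $S^2$,
\begin{eqnarray}
  \frac{\Omega}{2}G_{VV}=\partial_V^2\Omega+2\nu U\partial_V\Omega
  =(\nu^2+2)U^2+12\chi^2V^2+o(\eta^2)\,,\\
  \frac{\Omega}{2}G_{VI}=\frac{A}{2}U^2\partial_I\phi
  +8V^3\chi\,\partial_I\chi=o(\eta)\,.
\end{eqnarray}
The components $G_{IJ}$ and $G_{UI}$ are $o(1)$, and $G_{UU}>0$.
Therefore
\begin{equation}
  \fl\quad
  G(X,Y)\geq\eta^2-o(1)\,\eta\,(|\bar{X}|+|\bar{Y}|)
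  +\frac{1}{2}\big(K+\nu-o(1)\big)(|\bar{X}|^2+|\bar{Y}|^2)\,.
\end{equation}
This is non-negative in a neighborhood of $S$, which we take as the
spacetime.

\subsection*{Absence of a tube}

Consider a graph $U=u(x)$, $V=s(x)$, and scale its outgoing null normal
as in (\ref{eq:nullvec}). Orthogonality to the graph reads
\begin{equation}
  \bar{X}=e^{-2\nu us}\nabla u+\frac{1}{2}|\bar{X}|^2\nabla s\,,
\end{equation}
so $\bar{X}=\nabla u$ up to terms of third order. The expansions for
$g$ and $\hat{g}$ are related by
$\Theta=\hat\Theta-2\ell(\Omega)/\Omega$.

The boost $(U,V)\mapsto(\mu U,V/\mu)$ is an isometry of $\hat{g}$, and so
$\hat\Theta(\mu u,s/\mu)=\mu\hat\Theta(u,s)$. Each term in the Taylor
series of $\hat\Theta$ thus has one more factor of $u$ than of $s$,
where derivatives of a function count as factors of it. The linear term
is $\Delta u$. Expanding $\ell(\Omega)/\Omega$ directly, we find
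\begin{equation}
  \label{eq:expansion}
  \Theta=(\Delta+\nu)u-|\nabla u|^2-(\nu+A\phi)u^2-8\chi^2s^3+\ldots\,,
\end{equation}
where each omitted term is either cubic with at least two factors of
$u$, or of order four or more. As $U$ decreases outward, this gives
$L=-\Delta-\nu$ in the slice $U+V=0$. Hence $\lambda=-\nu$, as claimed.

Suppose that $S$ is the leaf $\kappa=0$ of a smooth tube. The nearby
leaves are graphs with Taylor expansions
$u=\kappa u_1+\kappa^2u_2+\kappa^3u_3+\ldots$ and $s=\kappa s_1+\ldots$.
Since a tube is an immersion, $u_1$ and $s_1$ have no common zero. We
set (\ref{eq:expansion}) to zero order by order.

At first order, $u_1=C\phi$ for a constant $C$. At second order,
multiplying by $\phi$ and integrating gives $C^2\mathcal{I}=0$. Thus
$u_1=0$, and $s_1$ has no zeros. At third order we are left with
$(\Delta+\nu)u_3=8\chi^2s_1^3$, and so
\begin{equation}
  \oint\phi\,\chi^2s_1^3=0\,.
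\end{equation}
The integrand has one sign and does not vanish identically. This
contradiction proves Theorem~\ref{thm:examples}.
\epf

\section{Conclusions}
\label{sec:conc}

The expectation in \cite{krishnan}, that unstable marginally trapped
surfaces evolve smoothly, is correct in two senses. In a generic
slicing, a simple MOTS of finite order can fail to evolve only at an
isolated quadratic fold. A prescribed simple MOTS with non-zero flux
always evolves in a suitable slicing, and if it is unstable and the
flux is positive on a dense set, a choice of lapse is enough. The
expectation is not correct without hypotheses, even under the dominant
energy condition.

Several limitations remain. The tubes we construct are local in time,
and we have not controlled their causal character or the growth of
curvature along them. Genericity refers to the space of all slicings,
so it need not apply to a slicing restricted by a symmetry or by a
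particular gauge condition. We have not classified degenerate MOTSs of
infinite order in non-analytic spacetimes. Finally, the examples of
Sec.~\ref{sec:examples} contain matter, and we do not know whether they
have vacuum counterparts.

\end{document}
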